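\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=9in,textwidth=6.5in,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\title{Landau-Ginzburg-Saito theory for the projective line in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define descendant correlation functions of the Landau-Ginzburg-Saito theory mirror to the projective line in every genus. Each generating function is a higher residue of one explicit Laurent polynomial. We prove that the correlation functions of mirror observables equal the descendant Gromov-Witten invariants, descendants of the identity included. We deduce that the least common denominator of the genus-$g$ correlation functions is a Minkowski number. We also find, at every odd prime, the optimal denominator of the factorially normalized stationary invariants.
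\end{abstract}

\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the Gromov-Witten (GW) invariants of a toric Fano variety can be computed by residues in a Landau-Ginzburg model. For $\mathbb{P}^1$ the model has superpotential $W=x+q/x$ and top form $dx/x$. Together with a good section of K.~Saito \cite{Saito}, these data form a Landau-Ginzburg-Saito (LGS) theory.

Losev \cite{Losev} and Losev-Polyubin \cite{LP} introduced descendants for polynomial superpotentials, and Takahashi \cite{Tak} proved a genus-zero mirror relation for $\mathbb{P}^1$. Lysov \cite{L0} made this relation explicit. He defined the genus-zero LGS correlation functions by a recursion, and proved that the Kontsevich-Manin map \cite{KM} turns them into GW invariants. He recently extended the theorem to genus one \cite{L1}. His recursion removes observables of level zero until a residue formula applies. For $g\geq2$ this does not suffice, as the one-point function of level two in genus two already shows.

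Other methods do reach the higher-genus invariants of $\mathbb{P}^1$. Givental's formula \cite{Giv} expresses them as graph sums of $\psi$-class integrals. Topological recursion computes them by induction on $2g-2+n$ \cite{NS,DOSS,BN}. For stationary invariants, meaning descendants of the point class, there are the operator formula of Okounkov-Pandharipande \cite{OP}, the matrix formula of Dubrovin-Yang-Zagier \cite{DY,DYZ}, and the $x$-$y$ duality formula of Hock \cite{Hock}. The last two are sums whose terms have poles on the diagonals. A residue construction of the LGS correlation functions in arbitrary genus, asked for in \cite{L0,L1}, has remained missing.

We give such a construction in closed form. For all $g$ and $n$ we write down a Laurent polynomial $K_{g,n}(x_1,\ldots,x_n)$, built from $W$ alone. The correlation functions are its higher residues at the critical points of $W$. The definition uses neither recursion nor integrals over moduli spaces. Our main result, Theorem \ref{thm_main}, is the mirror relation
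\[
\la\tau_{m_1}(\gamma_1)\cdots\tau_{m_n}(\gamma_n)\ra_g=\la\Phi_{m_1}(\gamma_1),\ldots,\Phi_{m_n}(\gamma_n)\ra^g_W
\]
for all $2g-2+n>0$ and all insertions. The cases $g=0$ and $g=1$ are the theorems of \cite{L0} and \cite{L1}.

Since $K_{g,n}$ has no poles on the diagonals, its residues are computed over the integers. This lets us sharpen the genus-zero integrality of \cite{L0} to optimal statements in every genus. The least common denominator of all genus-$g$ LGS correlation functions is the Minkowski number $M_g=1,24,5760,2903040,\ldots$ (Theorem \ref{thm_mink}). For stationary invariants with at least three insertions, normalized as in \cite{L0}, an odd prime $p$ enters the least common denominator with exponent exactly $\lfloor2g/(p-1)\rfloor$ (Theorem \ref{thm_stat}). At $p=2$ the second theorem gives only upper and lower bounds.

Our geometric inputs are the theorems of \cite{OP} and \cite{KM}. The shape of the kernel comes from the formula of Buryak-Shadrin-Spitz-Zvonkine \cite{BSSZ} for double ramification cycles, and from Buryak's formula \cite{Bur} for the $n$-point function of a point; see also \cite{AHS}. Those are sums over permutations whose apparent poles cancel, and $K_{g,n}$ is their counterpart for the mirror of $\mathbb{P}^1$. That stationary invariants determine the others goes back to Norbury \cite{Nor} and Borot-Norbury \cite{BN}. Denominators of $\psi$-class integrals were studied by Liu-Xu \cite{LX}, and Holmes \cite{Hol} found Minkowski numbers in the denominators of Hodge integrals. To our knowledge, the kernel, the residue formula and the two optimal denominator theorems are new.

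Section 2 collects the facts we need about GW invariants. Section 3 constructs the kernel and the correlation functions. Section 4 proves the mirror theorem and recovers the rules of \cite{L0,L1}. Section 5 contains examples, and Section 6 treats integrality.

\section{Gromov-Witten invariants}

Let $I$ and $P$ be the identity and point classes of $\mathbb{P}^1$. Their pairing is $\eta_{IP}=1$, $\eta_{II}=\eta_{PP}=0$. We write $\bar I=P$ and $\bar P=I$. The connected descendant invariants are
\[
\la\tau_{m_1}(\gamma_1)\cdots\tau_{m_n}(\gamma_n)\ra_g=\sum_{d\geq0}q^d\int_{[\Mb_{g,n}(\mathbb{P}^1,d)]^{vir}}\prod_{i=1}^n\psi_i^{m_i}\,ev_i^*\gamma_i .
\]
The virtual dimension is $2g-2+2d+n$, so for $\gamma_i\in\{I,P\}$ at most one degree contributes. We always take $n\geq1$, and call $(g,n)$ stable if $2g-2+n>0$. Throughout,
\[
\vs(t)=e^{t/2}-e^{-t/2},\qquad S(t)=\frac{\vs(t)}{t}=\sum_{k\geq0}s_kt^{2k},\qquad s_k=\frac1{4^k(2k+1)!},
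\]
and $U=u_1+\cdots+u_n$. We also put $c_k=\lfloor k/2\rfloor!\,\lceil k/2\rceil!$.

\subsection{Ancestors}

For stable $(g,n)$, push $\sum_dq^d[\Mb_{g,n}(\mathbb{P}^1,d)]^{vir}\cap\prod ev_i^*\gamma_i$ forward to $\Mb_{g,n}$. The resulting classes $\Omega_{g,n}(\gamma_1,\ldots,\gamma_n)$ form a cohomological field theory with unit $I$ \cite{Man}. The ancestor invariants are
\[
A_g(z^{m_1}\gamma_1,\ldots,z^{m_n}\gamma_n)=\int_{\Mb_{g,n}}\Omega_{g,n}(\gamma_1,\ldots,\gamma_n)\prod_i\psi_i^{m_i}.
\]
They vanish when $\sum m_i>3g-3+n$.

\begin{Theorem}[Kontsevich-Manin \cite{KM}; see also \cite{Giv} and {\cite[Appendix 2]{CG}}]\label{thm_KM}
Put $C_0(\gamma)=\gamma$ and $C_j(\gamma)=\sum_{a\in\{I,P\}}\la\tau_{j-1}(\gamma)\tau_0(a)\ra_0\,\bar a$ for $j\geq1$. For stable $(g,n)$,
\[
\la\tau_{m_1}(\gamma_1)\cdots\tau_{m_n}(\gamma_n)\ra_g=A_g\Big(\sum_{k=0}^{m_1}z^kC_{m_1-k}(\gamma_1),\ldots,\sum_{k=0}^{m_n}z^kC_{m_n-k}(\gamma_n)\Big).
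\]
\end{Theorem}

With $H_k=\sum_{j=1}^k1/j$, the known two-point invariants \cite{Pan,L0} give
\begin{equation}\label{eq_C}
\begin{aligned}
C_{2k}(P)&=\frac{q^k}{k!^2}\,P,& C_{2k+1}(P)&=\frac{q^{k+1}}{k!\,(k+1)!}\,I,\\
C_{2k}(I)&=\frac{q^k(1-2kH_k)}{k!^2}\,I,\qquad& C_{2k+1}(I)&=-\frac{2q^kH_k}{k!^2}\,P.
\end{aligned}
\end{equation}

\subsection{Operator formula}

The stationary $n$-point function is
\[
F_{g,n}=\sum_{k_1,\ldots,k_n}\la\tau_{k_1}(P)\cdots\tau_{k_n}(P)\ra_g\prod_iu_i^{k_i+1}.
\]
As in \cite{OP}, we add the unstable term $1/u_1$ to $F_{0,1}$.

The operators $\cE_a(u)$, $a\in\mathbb{Z}$, of \cite[Section 2]{OP} act on the infinite wedge space and obey
\begin{equation}\label{eq_comm}
[\cE_a(u),\cE_b(v)]=\vs(av-bu)\,\cE_{a+b}(u+v).
\end{equation}
For $a>0$ the operator $\cE_a(u)$ kills the vacuum, and $\cE_{-a}(u)$ kills the covacuum. The vacuum is an eigenvector of $\cE_0(u)$ with eigenvalue $1/\vs(u)$. The operators $\alpha_{\pm1}=\cE_{\pm1}(0)$ satisfy $[\alpha_1,\alpha_{-1}]=1$.

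We denote vacuum expectations by $\la\cdots\ra$. Their connected parts $\la\cdots\ra^c$ are defined by
\begin{equation}\label{eq_cum}
\la B_1\cdots B_n\ra=\sum_{\pi}\prod_{L\in\pi}\Big\la\prod_{i\in L}B_i\Big\ra^c .
\end{equation}
Here $\pi$ runs over set partitions, and the operators keep their order within each block.

\begin{Theorem}[Okounkov-Pandharipande {\cite[Section 3]{OP}}]\label{thm_OP}
For every $n$,
\[
e^{-q}\la e^{\alpha_1}\cE_0(u_1)\cdots\cE_0(u_n)e^{q\alpha_{-1}}\ra=\sum_\pi\prod_{L\in\pi}\sum_{g\geq0}F_{g,|L|}\big((u_i)_{i\in L}\big).
\]
\end{Theorem}

Move $e^{\alpha_1}$ to the right and $e^{q\alpha_{-1}}$ to the left. This cancels $e^{-q}$. By (\ref{eq_comm}), it also replaces $\cE_0(u)$ with
\[
\mathbb{E}(u)=\sum_{r,s\geq0}\frac{\vs(u)^{r+s}q^s}{r!\,s!}\,\cE_{r-s}(u)=\sum_{a\in\mathbb{Z}}\Big([x^a]\,e^{\vs(u)(x+q/x)}\Big)\cE_a(u).
\]
Hence
\begin{equation}\label{eq_OP}
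\sum_{g\geq0}F_{g,n}=\la\mathbb{E}(u_1)\cdots\mathbb{E}(u_n)\ra^c .
\end{equation}
Only finitely many terms contribute to each power of $q$.

\section{Landau-Ginzburg-Saito theory}

\subsection{Definitions and notations}

The mirror data are
\[
W=x+\frac qx,\qquad \Omega=\frac{dx}x,\qquad \vp_I=1,\qquad\vp_P=\frac qx .
\]
We write $\p=x\,d/dx$, so that $W'=\p W=x-q/x$ and $W''=W$. The residue at the critical points is
\[
\oint f=\sum_{x_0^2=q}\Res_{x=x_0}f\,\frac{dx}x .
\]
In this normalization $\oint\vp_a\vp_b/W'=\eta_{ab}$. The twisted differential and its formal inverse are
\[
\nabla=e^{-uW}\p\,e^{uW}=\p+uW',\qquad \nabla^{-1}=\sum_{k\geq0}\frac{(-1)^k}{u^{k+1}}\Big(\frac1{W'}\p\Big)^k\frac1{W'} .
\]
Up to normalization, $\oint f\,\nabla^{-1}h$ is the higher residue pairing of \cite{Saito}. For Laurent polynomials we write $h\equiv h'$ when $h-h'$ is $\nabla$ of a Laurent polynomial. We denote the constant term in $x$ by $\CT$, and set
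\begin{equation}\label{eq_J}
J_I(u)=\CT(\vp_Ie^{uW})=\sum_{k\geq0}\frac{q^ku^{2k}}{c_{2k}},\qquad J_P(u)=\CT(\vp_Pe^{uW})=\sum_{k\geq0}\frac{q^{k+1}u^{2k+1}}{c_{2k+1}}.
\end{equation}

\begin{Lemma}\label{lem_red}
Every Laurent polynomial $h$ satisfies $h\equiv\kappa_I\vp_I+\kappa_P\vp_P$ with $\kappa_a$ independent of $x$. For $h=x^k$ the $\kappa_a$ lie in $\mathbb{Z}[q^{\pm1},u^{-1}]$. Moreover,
\[
\oint\vp_a\nabla^{-1}h=\frac{\kappa_{\bar a}}u,\qquad \CT(he^{uW})=\kappa_IJ_I(u)+\kappa_PJ_P(u).
\]
\end{Lemma}

\begin{proof}
Computing $\nabla x^k$ gives
\begin{equation}\label{eq_red}
x^{k+1}\equiv qx^{k-1}-\frac ku\,x^k .
\end{equation}
Used upwards and downwards, this reduces every monomial to $1$ and $x^{-1}$ over the stated ring. Both functionals vanish on $h=\nabla f$. The first does because $\vp_af$ is regular at the critical points, and the second because $\CT\circ\,\p=0$.

It remains to show $\oint\vp_a\nabla^{-1}\vp_b=\eta_{ab}/u$. The term $k=0$ of $\nabla^{-1}$ gives the right side. For $k\geq1$, the function $\vp_a(\frac1{W'}\p)^k(\vp_b/W')$ vanishes at $\infty$. It also vanishes at $0$, since $\vp_b/W'$ is regular there, $\frac1{W'}\p$ sends regular functions to $O(x^2)$, and $\vp_a=O(x^{-1})$. The residue theorem now shows that the term is zero.
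\end{proof}

With $n$ variables we attach $u_i$, $\p_i$ and $\nabla_i$ to $x_i$, and apply the lemma to each variable in turn.

\subsection{The kernel}

For a set of labels $L$ put $u_L=\sum_{i\in L}u_i$ and $\p_L=\sum_{i\in L}\p_i$. Let $f$ and $h$ be functions attached to disjoint sets $L$ and $L'$. Their Moyal bracket, attached to $L\cup L'$, is
\begin{equation}\label{eq_bracket}
\{f,h\}=\frac1\hbar\,\vs\big(\hbar(u_{L'}\p_L-u_L\p_{L'})\big)\,fh .
\end{equation}
This is $1/\hbar$ times the commutator of the associative product $e^{\hbar(u_{L'}\p_L-u_L\p_{L'})/2}fh$. Declaring products with overlapping labels to be zero, we obtain a Lie algebra.

Put $G(x,x')=x'/(x-x')$. For elements $B_1,\ldots,B_n$ of any Lie algebra define
\begin{equation}\label{eq_Lambda}
\Lambda(B_1,\ldots,B_n)=\sum_{\substack{\sigma\in S_n\\ \sigma(1)=1}}\ \prod_{j=2}^nG(x_{\sigma(j-1)},x_{\sigma(j)})\;[\cdots[[B_1,B_{\sigma(2)}],B_{\sigma(3)}],\ldots,B_{\sigma(n)}].
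\end{equation}
In particular $\Lambda(B_1)=B_1$. The factors $G$ always stand outside the brackets.

\begin{Definition}
Let $\tu_i=u_iS(\hbar u_i)$ and $e_i=\exp(\tu_iW(x_i))$. The \emph{kernels} $K_{g,n}$ are given by
\begin{equation}\label{eq_kernel}
\sum_{g\geq0}\hbar^{2g}K_{g,n}=\frac{e^{-\sum_iu_iW(x_i)}}{S(\hbar U)}\;\Lambda(e_1,\ldots,e_n),
\end{equation}
where $\Lambda$ is formed with the bracket (\ref{eq_bracket}).
\end{Definition}

Written out, the nested bracket for the permutation $\sigma$ is
\begin{equation}\label{eq_nested}
\prod_{j=2}^nD_{\sigma,j}S(\hbar D_{\sigma,j})\;e_1\cdots e_n,\qquad D_{\sigma,j}=\sum_{i<j}\big(u_{\sigma(j)}\p_{\sigma(i)}-u_{\sigma(i)}\p_{\sigma(j)}\big).
\end{equation}
So $K_{g,n}$ is a polynomial in $u$, with at most simple poles on the diagonals $x_i=x_j$. To remove these poles we use an identity of a type familiar from color-ordered amplitudes \cite{DDM}.

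\begin{Lemma}\label{lem_ins}
In any Lie algebra, for $n\geq2$,
\[
\Lambda(B_1,\ldots,B_n)=\sum_{j=1}^{n-1}G(x_j,x_n)\,\Lambda(B_1,\ldots,[B_j,B_n],\ldots,B_{n-1}).
\]
On the right, $\Lambda$ is formed with the variables $x_1,\ldots,x_{n-1}$.
\end{Lemma}

\begin{proof}
Fix an ordering $\rho$ of $1,\ldots,n-1$ with $\rho(1)=1$, and let $G_\rho$ be its weight in (\ref{eq_Lambda}). Let $N_k$ be the nested bracket in which $B_n$ is inserted just after the $k$-th entry, and put $N_0=0$. We have
\[
G(x_a,x_n)G(x_n,x_b)=G(x_a,x_b)\big(G(x_a,x_n)-G(x_b,x_n)\big).
\]
Thus $N_k$ has weight $G_\rho\big(G(x_{\rho(k)},x_n)-G(x_{\rho(k+1)},x_n)\big)$, with the second term absent for $k=n-1$. These terms add up to
\[
G_\rho\sum_{k=1}^{n-1}G(x_{\rho(k)},x_n)(N_k-N_{k-1}).
\]
By the Jacobi identity, $N_k-N_{k-1}$ is the nested bracket for $\rho$ with $B_{\rho(k)}$ replaced by $[B_{\rho(k)},B_n]$. Summing over $\rho$ proves the lemma.
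\end{proof}

\begin{Proposition}\label{prop_reg}
The kernel $K_{g,n}$ lies in $\mathbb{Q}[q,u_1,\ldots,u_n,x_1^{\pm1},\ldots,x_n^{\pm1}]$.
\end{Proposition}

\begin{proof}
The bracket $\hbar\{e_j,e_n\}$ is the difference of two exponentials, with exponents
\[
\frac1\hbar\Big(\vs(\hbar u_j)W(e^{\pm\hbar u_n/2}x_j)+\vs(\hbar u_n)W(e^{\mp\hbar u_j/2}x_n)\Big).
\]
Since $\vs(u)e^{\pm v/2}+\vs(v)e^{\mp u/2}=\vs(u+v)$, both exponents equal $\hbar^{-1}\vs(\hbar u_j+\hbar u_n)W(x_j)$ when $x_n=x_j$. Hence $\{e_j,e_n\}$ is divisible by $x_j-x_n$. Further brackets act on these two variables only through $\p_j+\p_n$, which preserves this divisibility.

In Lemma \ref{lem_ins}, only the $j$-th term can have a pole at $x_n=x_j$, and we have just shown that it cancels. The sum (\ref{eq_Lambda}) is symmetric in the labels $2,\ldots,n$, so the same holds on every diagonal.
\end{proof}

\subsection{Correlation functions for LGS descendants}

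\begin{Definition}\label{def_LGS}
For stable $(g,n)$ and $a_i\in\{I,P\}$, the \emph{genus-$g$ LGS correlation functions} are the coefficients in
\begin{equation}\label{eq_def}
\sum_{m_1,\ldots,m_n\geq0}\la z^{m_1}\vp_{a_1},\ldots,z^{m_n}\vp_{a_n}\ra^g_W\prod_iu_i^{m_i}=\frac1U\oint\cdots\oint\ \prod_{i=1}^n\big(\vp_{a_i}(x_i)\nabla_i^{-1}\big)\,K_{g,n}.
\end{equation}
We extend them multilinearly over $\mathbb{Q}[q]$.
\end{Definition}

By Proposition \ref{prop_reg}, the order of the residues is immaterial. Lemma \ref{lem_red} evaluates them in finitely many steps: if
\begin{equation}\label{eq_kappa}
K_{g,n}\equiv\sum_{a_1,\ldots,a_n}\kappa_{a_1\ldots a_n}\prod_i\vp_{a_i}(x_i),
\end{equation}
then the right side of (\ref{eq_def}) is $\kappa_{\bar a_1\ldots\bar a_n}/(Uu_1\cdots u_n)$. That this is a polynomial in $u$ is part of Theorem \ref{thm_main}.

\begin{Remark}
Any Laurent polynomial can replace $\vp_{a_i}$ in (\ref{eq_def}). Integration by parts gives $\oint(uW'f-\p f)\nabla^{-1}h=\oint fh=0$. So the observable $W'f$ is equivalent to $z\,\p f$. This is the matter representation of descendants from \cite{Losev,LP}, now valid in every genus.
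\end{Remark}

\section{Mirror with descendants}

\subsection{Mirror map for descendants}

We use the map of \cite{KM,L0}, which does not depend on the genus:
\[
\Phi_m(\gamma)=\sum_{k=0}^mz^kC_{m-k}(\gamma).
\]
Here $I$ and $P$ on the right sides of (\ref{eq_C}) are replaced by $\vp_I$ and $\vp_P$. Comparing (\ref{eq_C}) with (\ref{eq_J}), we get
\begin{equation}\label{eq_PhiP}
\sum_{m\geq0}u^m\Phi_m(P)=\frac{J_I(u)\vp_P+J_P(u)\vp_I}{1-uz}.
\end{equation}

\subsection{Mirror for correlation functions}

\begin{Theorem}\label{thm_main}
Let $(g,n)$ be stable. The right side of (\ref{eq_def}) is a polynomial in $u$, and
\begin{equation}\label{eq_anc}
\la z^{m_1}\vp_{a_1},\ldots,z^{m_n}\vp_{a_n}\ra^g_W=A_g(z^{m_1}a_1,\ldots,z^{m_n}a_n).
\end{equation}
For all $m_i\geq0$ and $\gamma_i\in H^*(\mathbb{P}^1)$,
\begin{equation}\label{eq_mirror}
\la\tau_{m_1}(\gamma_1)\cdots\tau_{m_n}(\gamma_n)\ra_g=\la\Phi_{m_1}(\gamma_1),\ldots,\Phi_{m_n}(\gamma_n)\ra^g_W .
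\end{equation}
\end{Theorem}

We prepare the proof with two statements. The first shows that the kernel computes the stationary invariants.

\begin{Proposition}\label{prop_stat}
For all $g\geq0$ and $n\geq1$,
\begin{equation}\label{eq_stat}
U\,F_{g,n}=\CT\Big(K_{g,n}\,e^{\sum_iu_iW(x_i)}\Big),
\end{equation}
where $\CT$ is the constant term in $x_1,\ldots,x_n$.
\end{Proposition}

\begin{proof}
Let $B_i=\cE_{b_i}(u_i)$ and $n\geq2$. We use the standard commutation procedure; see for example \cite{Joh}. If $b_n\geq0$, the vacuum is an eigenvector of $B_n$, so $\la B_1\cdots B_n\ra=\la B_1\cdots B_{n-1}\ra\la B_n\ra$. If $b_n<0$, then $\la B_n\ra=0$, and commuting $B_n$ to the covacuum gives
\[
\la B_1\cdots B_n\ra=\sum_{j<n}\la B_1\cdots[B_j,B_n]\cdots B_{n-1}\ra .
\]
In a set partition of $\{1,\ldots,n\}$, the label $n$ is either a singleton or joins one block of a partition of $\{1,\ldots,n-1\}$. Induction in (\ref{eq_cum}) therefore gives
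\begin{equation}\label{eq_crec}
\la B_1\cdots B_n\ra^c=\begin{cases}\sum_{j<n}\la B_1\cdots[B_j,B_n]\cdots B_{n-1}\ra^c,&b_n<0,\\ 0,&b_n\geq0.\end{cases}
\end{equation}

Expand rational functions in the region $|x_1|\gg\cdots\gg|x_n|$. We claim that
\begin{equation}\label{eq_claim}
\la B_1\cdots B_n\ra^c=\CT\Big(x_1^{b_1}\cdots x_n^{b_n}\,\la\Lambda(B_1,\ldots,B_n)\ra\Big).
\end{equation}
For $n=1$ this holds because $\la\cE_b(u)\ra=0$ unless $b=0$. For $n\geq2$ apply Lemma \ref{lem_ins}. The constant term in $x_n$ of $x_n^{b_n}G(x_j,x_n)$ is $x_j^{b_n}$ if $b_n<0$, and zero otherwise. Also, $[B_j,B_n]$ is a multiple of $\cE_{b_j+b_n}(u_j+u_n)$. So the right side of (\ref{eq_claim}) obeys (\ref{eq_crec}), and the claim follows by induction.

At $\hbar=1$, the bracket (\ref{eq_bracket}) of the monomials $x_i^{b_i}$ has the same structure constants as (\ref{eq_comm}). Every nested commutator in (\ref{eq_claim}) is a multiple of $\cE_{\sum b_i}(U)$, whose expectation is $1/\vs(U)$ if $\sum b_i=0$ and zero otherwise. Since the $G$ are homogeneous of degree zero, the constant term imposes $\sum b_i=0$ automatically. Thus
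\[
\vs(U)\la B_1\cdots B_n\ra^c=\CT\Lambda(x_1^{b_1},\ldots,x_n^{b_n})\big|_{\hbar=1}.
\]
By multilinearity and (\ref{eq_OP}),
\[
\vs(U)\sum_gF_{g,n}=\CT\Lambda(e_1,\ldots,e_n)\big|_{\hbar=1}.
\]

Now substitute $u_i\to\hbar u_i$, $q\to q/\hbar^2$ and $x_i\to x_i/\hbar$. By the dimension constraint, $F_{g,n}$ is multiplied by $\hbar^{2g-2+n}$. On the right we recover the $e_i$ and the $n-1$ brackets for general $\hbar$, times $\hbar^{n-1}$. Hence
\begin{equation}\label{eq_allg}
U\,S(\hbar U)\sum_g\hbar^{2g}F_{g,n}=\CT\Lambda(e_1,\ldots,e_n),
\end{equation}
which is (\ref{eq_stat}). By Proposition \ref{prop_reg}, the region of expansion no longer matters.
\end{proof}

\begin{Lemma}\label{lem_ind}
The $2^n$ products $\prod_iJ_{a_i}(u_i)$ are linearly independent over $\mathbb{Q}[q^{\pm1},u_1^{\pm1},\ldots,u_n^{\pm1}]$.
\end{Lemma}

\begin{proof}
It is enough to prove this for each fixed $q>0$. Then $J_I(u)$ is the Bessel function $I_0(2\sqrt q\,u)$, and $2J_P=dJ_I/du$. The function $J_I$ has infinitely many zeros, all simple. Suppose $fJ_I+hJ_P=0$ with Laurent polynomials $f,h$. Then $h$ vanishes at all these zeros, so $h=0$ and $f=0$. The case of $n$ variables follows by taking the tensor product of $n$ injective linear maps.
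\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let
\[
A_{a_1\ldots a_n}(u)=\sum_mA_g(z^{m_1}a_1,\ldots,z^{m_n}a_n)\prod_iu_i^{m_i}.
\]
This is a polynomial of degree at most $3g-3+n$ in $u$. Theorem \ref{thm_KM} and (\ref{eq_PhiP}) give
\begin{equation}\label{eq_FA}
F_{g,n}=u_1\cdots u_n\sum_aA_{a_1\ldots a_n}(u)\prod_iJ_{\bar a_i}(u_i).
\end{equation}
On the other hand, Proposition \ref{prop_stat}, Lemma \ref{lem_red} and (\ref{eq_kappa}) give
\[
UF_{g,n}=\sum_a\kappa_{\bar a_1\ldots\bar a_n}\prod_iJ_{\bar a_i}(u_i).
\]
By Lemma \ref{lem_ind}, $\kappa_{\bar a_1\ldots\bar a_n}=Uu_1\cdots u_nA_{a_1\ldots a_n}$. So the right side of (\ref{eq_def}) equals $A_{a_1\ldots a_n}(u)$. This proves polynomiality and (\ref{eq_anc}) for every choice of the $a_i$. Applying Theorem \ref{thm_KM} once more, now with arbitrary $\gamma_i$, gives (\ref{eq_mirror}).
\end{proof}

\subsection{Extreme correlators, puncture, dilaton and divisor relations}

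The rules that serve as a definition in \cite{L0,L1} become properties of (\ref{eq_def}). We write $*$ for the product in the Jacobi ring, so $\vp_P*\vp_I=\vp_P$ and $\vp_P*\vp_P=q\vp_I$.

\begin{Proposition}
Let $(g,n)$ be stable and $O_i=z^{m_i}\vp_{a_i}$. The function $\la O_1,\ldots,O_n\ra^g_W$ is symmetric, and it vanishes for $\sum m_i>3g-3+n$. For $\sum m_i=3g-3+n$ it equals
\[
\int_{\Mb_{g,n}}\prod_i\psi_i^{m_i}\cdot\oint\frac{(W'')^g\,\vp_{a_1}\cdots\vp_{a_n}}{W'}.
\]
With terms of negative level omitted,
\begin{align*}
\la O_1,\ldots,O_n,\vp_I\ra^g_W&=\sum_i\la\ldots,z^{m_i-1}\vp_{a_i},\ldots\ra^g_W,\\
\la O_1,\ldots,O_n,z\vp_I\ra^g_W&=(2g-2+n)\la O_1,\ldots,O_n\ra^g_W,\\
\la O_1,\ldots,O_n,\vp_P\ra^g_W&=q\frac d{dq}\la O_1,\ldots,O_n\ra^g_W+\sum_i\la\ldots,z^{m_i-1}\vp_P*\vp_{a_i},\ldots\ra^g_W .
\end{align*}
\end{Proposition}

\begin{proof}
Symmetry and vanishing are immediate from (\ref{eq_anc}). An extreme correlator sees only the degree-zero part of $\Omega_{g,n}$. This part is the topological field theory of the quantum cohomology ring, which is the Jacobi ring with the residue pairing. Its handle element is $2\vp_P$, which equals $W''$ modulo $W'$.

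The puncture and dilaton relations follow from the unit axiom for $\Omega_{g,n}$ and the usual pushforward formulas for $\psi$-classes. For the last relation, the GW divisor equation says that the coefficient of $u_{n+1}$ in $F_{g,n+1}$ is $q\,dF_{g,n}/dq$. From (\ref{eq_J}),
\begin{equation}\label{eq_dJ}
q\frac d{dq}J_I=uJ_P,\qquad q\frac d{dq}J_P=quJ_I .
\end{equation}
Insert (\ref{eq_FA}), use $J_I(0)=1$ and $J_P(0)=0$, and compare coefficients by Lemma \ref{lem_ind}.
\end{proof}

In genus zero and one, these rules and the values $\la\vp_P\ra^1_W=-1/24$, $\la\vp_I\ra^1_W=0$ found below determine all correlation functions. Hence Definition \ref{def_LGS} agrees with the definitions in \cite{L0,L1}.

\section{Selected examples of GW invariants via LGS theory}

We write $y_i=\vp_P(x_i)=q/x_i$, $W_i=W(x_i)$ and $W_i'=W'(x_i)$. Relation (\ref{eq_red}) gives $x\equiv y$ and $x^2\equiv y^2\equiv q-y/u$.

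\subsection{One-point functions}

For $n=1$ the kernel is
\begin{equation}\label{eq_one}
K_{g,1}=u^{2g}\sum_{r=0}^gb_{g,r}(uW)^r,\qquad b_{g,r}=[t^{2g}]\,\frac{(S(t)-1)^r}{r!\,S(t)}.
\end{equation}
The first reductions are
\[
uW\equiv2uy,\qquad(uW)^2\equiv4qu^2-2uy,\qquad(uW)^3\equiv8qu^3y-4qu^2+4uy .
\]
They give
\begin{align*}
24\,u^{-2}K_{1,1}&=-1+uW\equiv-1+2uy,\\
5760\,u^{-4}K_{2,1}&=7-7uW+5(uW)^2\equiv7-24uy+20qu^2,\\
2903040\,u^{-6}K_{3,1}&=-93+93uW-42(uW)^2+35(uW)^3\\
&\equiv-93+410uy-308qu^2+280qu^3y .
\end{align*}
In genus one we read off $\la\vp_P\ra^1_W=-1/24$ and $\la z\vp_I\ra^1_W=1/12$. In genus two the nonzero values are
\[
\la z^2\vp_P\ra^2_W=\frac7{5760},\qquad\la z^3\vp_I\ra^2_W=-\frac1{240},\qquad\la z^4\vp_P\ra^2_W=\frac q{288}.
\]
Up to terms of level below two,
\[
\Phi_4(P)=z^4\vp_P+qz^3\vp_I+qz^2\vp_P,\qquad\Phi_5(I)=z^5\vp_I-qz^3\vp_I-2qz^2\vp_P .
\]
So Theorem \ref{thm_main} yields
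\[
\la\tau_4(P)\ra_2=\frac{20-24+7}{5760}\,q=\frac q{1920},\qquad\la\tau_5(I)\ra_2=\frac{24-14}{5760}\,q=\frac q{576}.
\]
Both agree with the one-point series of \cite{Pan}.

\subsection{Two- and three-point functions}

For $n=2$ there is a single bracket, and
\[
\Lambda(e_1,e_2)=\tu_1\tu_2(y_1+x_2)\,S\big(\hbar\tu_1\tu_2(W_1'-W_2')\big)\exp\Big(\tu_1W_1\cosh\tfrac{\hbar u_2}2+\tu_2W_2\cosh\tfrac{\hbar u_1}2\Big).
\]
The order $\hbar^2$ gives
\begin{align*}
\frac{24K_{1,2}}{u_1u_2}&=(y_1+x_2)\Big(u_1^2u_2^2(W_1'-W_2')^2-2u_1u_2\\
&\qquad\qquad\qquad+u_1(u_1^2+3u_2^2)W_1+u_2(u_2^2+3u_1^2)W_2\Big)\\
&\equiv U\Big(2(u_1^2+u_1u_2+u_2^2)(q+y_1y_2)-U(y_1+y_2)\Big).
\end{align*}
We combine this with $\Phi_{2m}(P)=\frac{q^m}{m!^2}(\vp_P+mz\vp_I+m^2q^{-1}z^2\vp_P+\cdots)$ and obtain
\[
\la\tau_{2m}(P)\tau_{2l}(P)\ra_1=\frac{2m^2+2ml+2l^2-m-l}{24\,m!^2\,l!^2}\,q^{m+l},
\]
as in \cite{NS}.

For $n=3$ and $g=0$, the poles of the two permutations cancel and leave
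\begin{align*}
\frac{K_{0,3}}{u_1u_2u_3}&=y_1+u_1(y_1+x_2)(y_1+x_3)+u_2(y_1+x_2)(y_2+x_3)+u_3(y_1+x_3)(x_2+y_3)\\
&\equiv U\,(q+y_1y_2+y_1y_3+y_2y_3).
\end{align*}
This reproduces $\la PPP\ra_0=q$ and $\la IIP\ra_0=1$.

\section{Applications}

Let $v_p$ be the $p$-adic valuation. Put
\[
\nu_p(g)=\Big\lfloor\frac{2g}{p-1}\Big\rfloor,\qquad\mu_p(g)=\sum_{k\geq0}\Big\lfloor\frac{2g}{p^k(p-1)}\Big\rfloor=\nu_p(g)+v_p\big(\nu_p(g)!\big)=v_p\big((p\,\nu_p(g))!\big).
\]
The Minkowski number is $M_g=\prod_pp^{\mu_p(g)}$.

For $\lambda=\nu_p$ or $\mu_p$, let $R_\lambda$ consist of the series $\sum_g\hbar^{2g}f_g$, where $f_g$ is a Laurent polynomial in $q,u,x$ whose coefficients have valuation at least $-\lambda(g)$. Both functions $\lambda$ are superadditive. Hence $R_\lambda$ is a ring, and its elements with $f_0=1$ are invertible. We will use Gauss's lemma in the following form: multiplying a Laurent polynomial by $x_i-x_j$ or by $U$ does not change the least valuation of its coefficients.

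\subsection{Integrality of LGS correlation functions}

\begin{Theorem}\label{thm_mink}
For stable $(g,n)$ and all $m_i$, $a_i$,
\[
M_g\,\la z^{m_1}\vp_{a_1},\ldots,z^{m_n}\vp_{a_n}\ra^g_W\in\mathbb{Z}[q].
\]
No smaller positive integer has this property. For $g\geq1$ the one-point functions already require $M_g$.
\end{Theorem}

\begin{proof}
Fix $p$ and drop it from the notation. Legendre's formula gives
\begin{equation}\label{eq_sk}
v(s_k)\geq-\nu(k)\quad(p\text{ odd}),\qquad v(s_k)=-\mu(k)\quad(p=2).
\end{equation}
Let $k\geq1$ and $e=\nu(k)$. If $e\geq1$, then $v(s_k)\geq-v((pe)!)$ and $(per)!/\big((pe)!^r\,r!\big)$ is an integer. Therefore
\begin{equation}\label{eq_big}
v(s_k^r/r!)\geq-v\big((per)!\big)\geq-\mu(kr).
\end{equation}
If $e=0$, then $s_k$ is a $p$-adic unit and $v(r!)\leq\lfloor r/(p-1)\rfloor\leq\mu(kr)$. In both cases $\exp(s_k\hbar^{2k}u_i^{2k+1}W_i)\in R_\mu$. Taking the product over $k$ gives $e_i\,e^{-u_iW_i}\in R_\mu$.

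\emph{Upper bound.} Conjugation by $e^{\sum u_iW_i}$ replaces $\p_i$ in (\ref{eq_nested}) with $\nabla_i$, which preserves $R_\mu$. By (\ref{eq_sk}), the conjugated operators $S(\hbar D_{\sigma,j})$ also preserve $R_\mu$, and $1/S(\hbar U)\in R_\mu$. It follows that
\[
\prod_{i<j}(x_i-x_j)\sum_g\hbar^{2g}K_{g,n}\in R_\mu .
\]
By Proposition \ref{prop_reg} and Gauss's lemma, the coefficients of $K_{g,n}$ have valuation at least $-\mu(g)$. The reduction in Lemma \ref{lem_red} is defined over the integers, so the same bound holds for the $\kappa_{a_1\ldots a_n}$. The division by $U$ is exact by Theorem \ref{thm_main}, so it also preserves the bound. Negative powers of $q$ are excluded by (\ref{eq_anc}).

\emph{Sharpness at $p=2$.} Let $g\geq1$. At $q=0$ we have $\Phi_m(P)=z^m\vp_P$. So (\ref{eq_mirror}) and (\ref{eq_allg}) give
\[
\la z^{2g-2}\vp_P\ra^g_W=[t^{2g}]\frac1{S(t)}=(2^{1-2g}-1)\frac{B_{2g}}{(2g)!},
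\]
where $B_{2g}$ is the Bernoulli number. By the von Staudt-Clausen theorem, the valuation is $-2g-v((2g)!)=-\mu(g)$.

\emph{Sharpness at $p=2h+1$.} Each correlation function is a monomial in $q$, so we set $q=1$. By (\ref{eq_red}), $(uW)^r$ reduces to $2^ru^r\vp_I$ for even $r$ and to $2^ru^r\vp_P$ for odd $r$, plus lower powers of $u$ with integer coefficients. All $b_{g,r}$ in (\ref{eq_one}) have valuation at least $-\mu(g)$. Suppose that one of them attains this bound, and take the largest such $r$. Then a coefficient of $u^{2g+r}$ in the reduction of $K_{g,1}$ has valuation exactly $-\mu(g)$, as required.

To find such an $r$, consider
\[
b_{g,r}+(r+1)b_{g,r+1}=[t^{2g}]\frac{(S-1)^r}{r!}=\sum\prod_k\frac{s_k^{r_k}}{r_k!}.
\]
The sum runs over partitions of $g$ into $r$ parts, of which $r_k$ are equal to $k$. Write $g=\nu h+l$ with $\nu=\nu(g)$ and $0\leq l<h$, and take $r=\nu+l$. The partition with $\nu$ parts $h$ and $l$ parts $1$ contributes a term of valuation $-\nu-v(\nu!)=-\mu(g)$. We show that all other terms have larger valuation. Holmes \cite{Hol} isolates a dominant partition in a similar way.

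For a given partition let $\nu'=\sum_kr_k\lfloor k/h\rfloor\leq\nu$. If $\nu'=\nu$, the remainders of the parts modulo $h$ add up to $l$. Then there are at most $\nu$ parts of size at least $h$, and at most $l$ smaller parts. Having $\nu+l$ parts forces the partition above.

Now let $\nu'<\nu$. By (\ref{eq_big}), the parts of size at least $h$ contribute valuation at least $-v((p\nu')!)=-\nu'-v(\nu'!)$. The smaller parts have unit $s_k$, and there are fewer than $(\nu-\nu'+1)h$ of them. Their factorials contribute valuation greater than $-(\nu-\nu'+1)/2\geq-(\nu-\nu')$. The total exceeds $-\mu(g)$.

Hence $b_{g,r}+(r+1)b_{g,r+1}$ has valuation $-\mu(g)$, and so does one of $b_{g,r}$, $b_{g,r+1}$.
\end{proof}

\subsection{Integrality of GW invariants}

Note that $c_j$ divides $c_k$ for $j\leq k$. By (\ref{eq_C}), the observable $c_k\Phi_k(P)$ has coefficients in $\mathbb{Z}[q]$. So does $d_k\Phi_k(I)$, where $d_k=m!^2\operatorname{lcm}(1,\ldots,m)$ and $m=\lfloor k/2\rfloor$. Theorems \ref{thm_main} and \ref{thm_mink} then give, in the whole stable range,
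\begin{equation}\label{eq_GWint}
M_g\,\Big\la\prod_ic_{k_i}\tau_{k_i}(P)\prod_jd_{l_j}\tau_{l_j}(I)\Big\ra_g\in\mathbb{Z}[q].
\end{equation}
Since $M_0=1$, this contains the integrality statements of \cite{L0}. For stationary invariants the constant $M_g$ can be lowered.

\begin{Theorem}\label{thm_stat}
Let $T_g$ be the least positive integer such that
\[
T_g\,\Big\la\prod_{i=1}^nc_{k_i}\tau_{k_i}(P)\Big\ra_g\in\mathbb{Z}[q]\qquad\text{for all }n\geq3\text{ and all }k_i\geq0 .
\]
Then $v_p(T_g)=\lfloor2g/(p-1)\rfloor$ for every odd prime $p$, and $3g\leq v_2(T_g)\leq3g+v_2(g!)$.
\end{Theorem}

\begin{proof}
By (\ref{eq_GWint}), $T_g$ exists and divides $M_g$. This gives the upper bound at $2$, because $\mu_2(g)=3g+v_2(g!)$.

Let $p$ be odd and $n\geq3$. The factorials that separate $\mu_p$ from $\nu_p$ came from expanding $e_i$ in $\hbar$, so this time we keep $e_i$ whole. Put
\[
\tilde K=\frac{\Lambda(e_1,\ldots,e_n)}{S(\hbar U)\,e_1\cdots e_n}.
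\]
By Proposition \ref{prop_reg}, each order of $\tilde K$ in $\hbar$ is a Laurent polynomial. By (\ref{eq_sk}), $\tu_i^{\pm1}\in R_\nu$. Conjugation by $e_1\cdots e_n$ replaces $\p_i$ with $\p_i+\tu_iW_i'$, which preserves $R_\nu$. The argument for the upper bound in Theorem \ref{thm_mink} now gives $\tilde K\in R_\nu$. Apply Lemma \ref{lem_red} with $\tu_i$ in place of $u_i$. Then (\ref{eq_allg}) becomes
\begin{equation}\label{eq_tilde}
U\sum_g\hbar^{2g}F_{g,n}=\sum_a\tilde\kappa_{a_1\ldots a_n}\prod_iJ_{a_i}(\tu_i),\qquad\tilde\kappa_{a_1\ldots a_n}\in R_\nu .
\end{equation}

We next divide by $Uu_1\cdots u_n$. From (\ref{eq_J}),
\[
u\frac d{du}J_I=2uJ_P,\qquad u\frac d{du}J_P=2quJ_I-J_P .
\]
Combine these with Taylor's formula $J_a(\tu)=\sum_r(S(\hbar u)-1)^ru^rJ_a^{(r)}(u)/r!$. We find that the vector $(J_a(\tu))$ is obtained from $(J_a(u))$ by a matrix $1+O(\hbar^2)$ with entries in $\mathbb{Q}[q,u][[\hbar^2]]$. The inverse matrix has entries in the same ring. Since $n\geq3$, formula (\ref{eq_FA}) holds in every genus, and therefore
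\begin{equation}\label{eq_B}
\sum_g\hbar^{2g}F_{g,n}=u_1\cdots u_n\sum_aQ_{a_1\ldots a_n}\prod_iJ_{a_i}(\tu_i),\qquad Q_{a_1\ldots a_n}\in\mathbb{Q}[q,u][[\hbar^2]].
\end{equation}
Apply Lemma \ref{lem_ind} order by order in $\hbar$ to (\ref{eq_tilde}) and (\ref{eq_B}). It gives $\tilde\kappa_{a_1\ldots a_n}=Uu_1\cdots u_nQ_{a_1\ldots a_n}$. By Gauss's lemma, $Q_{a_1\ldots a_n}\in R_\nu$.

Each $J_a(\tu)$ is a sum of terms $q^{\lceil j/2\rceil}u^jS(\hbar u)^j/c_j$, and $S(\hbar u)^j\in R_\nu$. The $Q_{a_1\ldots a_n}$ contain no negative powers of $u$. So only terms with $j_i\leq k_i$ contribute to the coefficient of $\prod u_i^{k_i+1}$ in (\ref{eq_B}). Multiplication by $\prod c_{k_i}$ clears their denominators $c_{j_i}$. This proves $v_p(T_g)\leq\nu_p(g)$.

For the lower bounds we use degree one. The coefficient of $q$ in Theorem \ref{thm_OP} shows that the degree-one part of $\sum_gF_{g,n}$ is $\prod_i\vs(u_i)$. Hence, for $\sum g_i=g$,
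\[
\Big\la\prod_ic_{2g_i}\tau_{2g_i}(P)\Big\ra_g=q\prod_i\frac{g_i!^2}{4^{g_i}(2g_i+1)!}.
\]
Insertions with $g_i=0$ do not change this value, so we can always arrange $n\geq3$. For $p=2h+1$, take $\nu_p(g)$ of the $g_i$ equal to $h$, and one more equal to the remainder of $g$ modulo $h$. The valuation is then $-\nu_p(g)$. For $p=2$, take $g$ of the $g_i$ equal to $1$. The value is $q/24^g$, of valuation $-3g$.
\end{proof}

\end{document}
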